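\documentclass[amsmath,amssymb,nofootinbib,eqsecnum,a4paper,secnumarabic,11pt]{revtex4}
\usepackage{hyperref}
\newcommand{\SI}{\sigma_\text{SI}}
\newcommand{\mDM}{m_\text{DM}}
\newcommand{\GeV}{\text{GeV}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The global maximum of the spin-independent cross section in the 2HDM+a}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how large the loop-induced spin-independent cross section ($\SI$) of dark matter (DM) can be in the two-Higgs doublet model + a (2HDM+a).
Abe, Fujiwara, Hisano, and Shoji imposed vacuum stability, boundedness of the potential, and perturbative unitarity up to 100~TeV, and obtained a maximum of about $5\times10^{-47}$~cm$^2$ from a scan.
Under the same constraints, we prove at leading order that $\SI<2.0\times10^{-46}$~cm$^2$ for $\tan\beta\geq10$, and $\SI<2.7\times10^{-46}$~cm$^2$ for $\tan\beta\geq1$.
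These bounds cover all DM masses, mixing angles, and portal couplings for $m_a\geq m_h/2$ and $m_A\geq600$~GeV.
They are nearly saturated by an explicit point with $\SI=1.6\times10^{-46}$~cm$^2$.
We also show that $\SI>1.2\times10^{-46}$~cm$^2$ is compatible with the measured DM energy density if the DM mass is close to the mediator mass.
The earlier value is therefore not the maximum, and a signal in xenon experiments would not imply a DM mass between 600~GeV and 1~TeV.
For small mixing, we give the bound in closed form for any cutoff scale.
\end{abstract}

\maketitle

\section{Introduction}

The energy density of dark matter (DM) is known at the percent level, $\Omega h^2=0.120\pm0.001$~\cite{Planck}, and thermal freeze-out~\cite{LeeWeinberg} offers a simple origin for it.
The interactions responsible for freeze-out usually make DM scatter off nuclei as well.
Such scattering is now tightly constrained. The LZ limit on the spin-independent cross section ($\SI$) reaches $2.2\times10^{-48}$~cm$^2$ at a DM mass of 40~GeV~\cite{LZ}.

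Fermionic DM with a pseudo-scalar mediator escapes this limit at the tree level~\cite{Escudero}.
The two-Higgs doublet model + a (2HDM+a)~\cite{Ipek} is a renormalizable model of this kind and a benchmark for LHC searches~\cite{LHCDM}.
In this model $\SI$ is generated by loops~\cite{Ipek,Arcadi17,Bell18}.
The complete leading-order calculation~\cite{AFH} showed that the quartic couplings $c_1$ and $c_2$ between the mediator and the Higgs doublets can enhance it strongly.
It also found large values for light DM, where the relic abundance requires a large Yukawa coupling.

Abe, Fujiwara, Hisano, and Shoji~\cite{AFHS} asked how much of this enhancement survives the theoretical constraints.
From a scan, they found a maximum of about $5\times10^{-47}$~cm$^2$ for $m_A=600$~GeV and a cutoff scale of 100~TeV.
They concluded that a signal at LZ or XENONnT would imply $600~\GeV\lesssim\mDM\lesssim1$~TeV.
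Recent studies have scanned wider parameter regions~\cite{Arcadi26}, treated the scattering in an effective theory~\cite{Bell26}, and examined vacuum decay and Landau poles~\cite{Busoni26}.
To our knowledge, the maximum of Ref.~\cite{AFHS} has been neither proved nor revised.

In this paper, we treat the maximization analytically, with the model and the constraints of Ref.~\cite{AFHS}.
For $\tan\beta\geq10$, $m_a\geq m_h/2$, and $m_A\geq600$~GeV, we show that the supremum $\SI^\text{max}$ of the leading-order cross section satisfies
\begin{align}
1.6\times10^{-46}~\text{cm}^2<\SI^\text{max}&<2.0\times10^{-46}~\text{cm}^2
&&\text{(no condition on $\Omega h^2$)},\label{eq:main1}\\
1.2\times10^{-46}~\text{cm}^2<\SI^\text{max}&<2.0\times10^{-46}~\text{cm}^2
&&\text{($\Omega h^2=0.12$)}.\label{eq:main2}
\end{align}
The upper bounds hold over the whole parameter region, for both signs of the amplitude.
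The lower bounds come from explicit points for which we verify every constraint.
All numbers below are evaluations of the displayed formulas, and no scan is used.

Section~\ref{sec:model} fixes the model and the notation.
In Sec.~\ref{sec:constraints}, we turn the theoretical constraints into explicit inequalities.
In Sec.~\ref{sec:main}, we derive Eqs.~\eqref{eq:main1} and \eqref{eq:main2}.
We conclude in Sec.~\ref{sec:summary}, and the appendices contain the remaining derivations.

\section{Model}\label{sec:model}

The DM is a singlet Majorana fermion $\chi$ of mass $\mDM$.
It couples to a CP-odd singlet $a_0$ through $-\frac12g_\chi a_0\bar\chi i\gamma^5\chi$.
The CP-invariant scalar potential is
\begin{align}
V=V_\text{2HDM}+\frac12m_{a_0}^2a_0^2+\frac{\lambda_a}{4}a_0^4
+\kappa\left(ia_0H_1^\dagger H_2+\text{h.c.}\right)
+a_0^2\left(c_1H_1^\dagger H_1+c_2H_2^\dagger H_2\right),
\end{align}
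where $V_\text{2HDM}$ is the usual two-doublet potential with quartic couplings $\lambda_{1,\dots,5}$ and soft $Z_2$ breaking mass parameter $m_3^2$.
The CP-odd mass eigenstates are $a$ and $A$, and their mixing angle is $\theta$.
We write $s_x$, $c_x$, and $t_x$ for the sine, cosine, and tangent of $x=\beta,\theta$.

Following Ref.~\cite{AFHS}, we take the type-I Yukawa interaction, the alignment limit, and $m_H^2=m_{H^\pm}^2=m_A^2=m_3^2/(s_\beta c_\beta)$.
We define
\begin{align}
\Delta=m_A^2-m_a^2,\qquad \delta=\Delta s_\theta^2,\qquad
c_h=c_1c_\beta^2+c_2s_\beta^2,\qquad c_A=c_1s_\beta^2+c_2c_\beta^2 .
\end{align}
The parameters of the potential are then~\cite{AFHS}
\begin{align}
\lambda_{1,2,3}=\frac{m_h^2}{v^2},\quad
\lambda_4=-\lambda_5=-\frac{\delta}{v^2},\quad
\kappa=-\frac{\Delta s_\theta c_\theta}{v},\quad
m_{a_0}^2=m_a^2+\delta-c_hv^2 .
\end{align}
We use the Higgs basis $\Phi_1=c_\beta H_1+s_\beta H_2$, $\Phi_2=-s_\beta H_1+c_\beta H_2$, and set
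\begin{align}
n=\frac{2}{v^2}\left(|\Phi_1|^2+|\Phi_2|^2\right),\qquad
I=\text{Im}\,\Phi_1^\dagger\Phi_2,\qquad V_0=\frac{m_h^2v^2}{8}.
\end{align}
Measured from the electroweak vacuum, the potential is
\begin{align}
V={}&V_0(n-1)^2+m_A^2|\Phi_2|^2-\frac{2\delta}{v^2}I^2-2\kappa a_0I
+\frac12m_{a_0}^2a_0^2+\frac{\lambda_a}{4}a_0^4\nonumber\\
&+a_0^2\left[c_h|\Phi_1|^2+c_A|\Phi_2|^2+2s_\beta c_\beta(c_2-c_1)\,\text{Re}\,\Phi_1^\dagger\Phi_2\right].
\label{eq:V}
\end{align}
Three combinations appear repeatedly,
\begin{align}
Q=c_hv^2-\delta=m_a^2-m_{a_0}^2,\qquad
P=\frac{m_h^2}{2}-\delta,\qquad
G=c_\theta^2Q+s_\theta^2P .
\end{align}
The last one gives the $a$-$a$-$h$ coupling, $g_{aah}=2G/v$.

We take $m_h=125$~GeV and $v=246$~GeV, and consider the region
\begin{align}
\frac{m_h}{2}\leq m_a<m_A,\qquad m_A\geq600~\GeV,\qquad t_\beta\geq1 .
\label{eq:domain}
\end{align}
The lower limit on $m_a$ closes the decay $h\to aa$.
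The parameters $\mDM$, $g_\chi$, $\theta$, $\lambda_a$, $c_1$, and $c_2$ are restricted only by the constraints in the next section.

\section{Theoretical constraints on the couplings}\label{sec:constraints}

\subsection{Vacuum structure}

We require the electroweak vacuum to be the global minimum at the tree level, so that $V\geq0$.
For $\lambda>0$, minimization over $a$ shows that
\begin{align}
V_0y^2+\frac12m^2a^2+\frac{\lambda}{4}a^4\geq0\ \text{ for all $a$}
\quad\Longleftrightarrow\quad m^2\geq-\cM^2(\lambda)\,|y| ,
\label{eq:elem}
\end{align}
where $\cM^2(\lambda)=m_hv\sqrt{\lambda/2}$.
The direction $\Phi_1=\Phi_2=0$ gives the condition found in Ref.~\cite{AFHS},
\begin{align}
Q\leq m_a^2+\cM^2(\lambda_a).
\label{eq:Qup}
\end{align}

We need a second condition to control negative $g_{aah}$.
Consider $\Phi_1=(0,\tau v/\sqrt2)^T$, $\Phi_2=(0,-is_\theta a/\sqrt2)^T$, and $a_0=c_\theta a$.
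Equation~\eqref{eq:V} becomes
\begin{align}
V&=V_0(\tau^2-1)^2+\frac12\left[m_a^2+G(\tau^2-1)+\delta c_\theta^2(\tau-1)^2\right]a^2+\frac{\lambda_\theta}{4}a^4,\\
\lambda_\theta&=\lambda_ac_\theta^4+2c_As_\theta^2c_\theta^2+\frac{m_h^2}{2v^2}s_\theta^4 .
\end{align}
Applying Eq.~\eqref{eq:elem} at $\tau=5/3$, we obtain
\begin{align}
-G\leq\cM^2(\lambda_\theta)+\frac{9m_a^2+4\delta c_\theta^2}{16}.
\label{eq:Glow}
\end{align}

\subsection{Boundedness of the potential}

For the upper bound on $\SI$, we need only the following conditions from Ref.~\cite{AFHS},
\begin{align}
\lambda_a>0,\qquad c_{1,2}\,v^2>-\cM^2(\lambda_a),\qquad \delta<m_h^2 .
\label{eq:BFB}
\end{align}
They imply $c_hv^2>-\cM^2(\lambda_a)$ and $|P|\leq m_h^2/2$.

\subsection{Perturbative unitarity up to the cutoff scale}

The couplings are given at a scale $\mu_0$.
With $u=g_\chi^2$ and $t=\ln(\mu/\mu_0)/(16\pi^2)$, they run according to~\cite{AFHS}
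\begin{align}
\frac{du}{dt}&=8u^2,\qquad
\frac{d\lambda_a}{dt}=f(\lambda_a,u)+8(c_1^2+c_2^2),\qquad
f(\lambda,u)=18\lambda^2+4\lambda u-4u^2,\label{eq:RG1}\\
\frac{dc_i}{dt}&=8c_i^2+(6\lambda_a+2u+b_i)c_i+b'c_j\qquad(j\neq i).\label{eq:RG2}
\end{align}
Here $b_1=6\lambda_1-\frac32(g_1^2+3g_2^2)$, $b_2=6\lambda_2+6y_t^2-\frac32(g_1^2+3g_2^2)$, and $b'=2(2\lambda_3+\lambda_4)$.
We hold these three coefficients at their input values.
We use only $b_i\geq-1$ and $0\leq b'\leq1.2$, together with $b_i+b'\leq7$ for $t_\beta=10$.
Any scale dependence within these ranges leaves our results unchanged.

As in Ref.~\cite{AFHS}, we require
\begin{align}
u<4\pi,\qquad 0<\lambda_a<\frac{8\pi}{3}\left(1-\frac{c_1^2+c_2^2}{16\pi^2}\right)
\label{eq:PU}
\end{align}
for $\mu_0\leq\mu\leq\Lambda$, that is, for $0\leq t\leq t_\Lambda$.
Only the ratio $\Lambda/\mu_0$ matters.
Unless stated otherwise, we take $\mu_0=600$~GeV and $\Lambda=100$~TeV for every $m_A$.
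For $m_A=600$~GeV this is the choice of Ref.~\cite{AFHS}.

Let $(U,L)$ be the solution $(u,\lambda_a)$ of Eq.~\eqref{eq:RG1} with $c_1=c_2=0$ that reaches $(4\pi,8\pi/3)$ at $t_\Lambda$.
The ratio $R=L/U$ obeys
\begin{align}
\frac{dR}{d\ln U}=\frac94(R-R_+)(R-R_-),\qquad R_\pm=\frac{1\pm\sqrt{19}}{9},
\end{align}
so $R_+$ is an infrared fixed point of the Pendleton--Ross type~\cite{PR}.
The solution is
\begin{align}
\frac{R-R_+}{R-R_-}\propto U^{\sqrt{19}/2}.
\label{eq:Riccati}
\end{align}
Hence $R_+<R\leq2/3$, and the initial values $u_*=U(0)$ and $\lambda_*=L(0)$ are
\begin{align}
u_*=\left[\frac1{4\pi}+\frac{\ln(\Lambda/\mu_0)}{2\pi^2}\right]^{-1},\quad
\lambda_*=\frac{R_+-\omega R_-}{1-\omega}\,u_*,\quad
\omega=\frac{5-\sqrt{19}}{5+\sqrt{19}}\left(\frac{u_*}{4\pi}\right)^{\sqrt{19}/2}.
\label{eq:star}
\end{align}

This trajectory bounds every allowed one.
The inequality $u<U$ is immediate.
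Since $L<U$, we have $f(L,u)-f(L,U)=4(U-u)(U+u-L)\geq0$, and therefore
\begin{align}
\frac{d}{dt}(\lambda_a-L)\geq\left[18(\lambda_a+L)+4u\right](\lambda_a-L).
\end{align}
If $\lambda_a\geq L$ at $t=0$, then $\lambda_a\geq8\pi/3$ at $t_\Lambda$, which violates Eq.~\eqref{eq:PU}.
Thus, for any $c_1$ and $c_2$, the input values satisfy
\begin{align}
g_\chi^2<u_*,\qquad\lambda_a<\lambda_*,\qquad \cM^2(\lambda_a)<M_*^2\equiv\cM^2(\lambda_*).
\label{eq:glam}
\end{align}
For $\Lambda=100$~TeV, we have $t_\Lambda=0.03240$, $u_*=2.952$, $\lambda_*=1.766$, and $M_*=170.0$~GeV.

The same cutoff bounds the portal couplings.
Equation~\eqref{eq:PU} implies $|c_j|<4\pi$.
If $c_i\geq3.5$ at $t=0$, then $dc_i/dt\geq8c_i^2-c_i-4.8\pi\geq6.48c_i^2$ at all later $t$.
This gives $1/c_i(t_\Lambda)<0.076<1/(4\pi)$, a contradiction.
Hence
\begin{align}
c_{1,2}<3.5<2\lambda_* .
\label{eq:cmax}
\end{align}

\section{Spin-independent scattering cross section}\label{sec:main}

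\subsection{Scattering amplitude}

At leading order, $\SI$ comes from triangle diagrams with $h$ or $H$ exchange and from box diagrams~\cite{AFH}.
We write the result of Ref.~\cite{AFH} for the proton as
\begin{align}
\SI=\sigma_0\left(\frac{\mDM}{\mDM+m_N}\right)^2\left(\frac{g_\chi^2\cA}{\GeV}\right)^2,\qquad
\cA=\cA_h+\cA_H+\cA_\text{box},
\label{eq:sigma}
\end{align}
where
\begin{align}
\sigma_0=\frac{f_N^2m_N^4~\GeV^2}{64\pi^5v^4m_h^4}=1.388\times10^{-51}~\text{cm}^2 .
\end{align}
We use $m_N=0.938$~GeV and the matrix elements of Ref.~\cite{AFH}, which give $f_{T_G}=0.921$ and $f_N=\sum_{q=u,d,s}f_{T_q}+\frac29f_{T_G}=0.284$.

The triangle diagrams are governed by the function
\begin{align}
\varphi(z)=z\int_0^1dx\,\frac{x(1-x)}{z^2x^2+1-x}.
\end{align}
For example, the diagram with two $a$ lines contributes $c_\theta^2G\,\varphi(\mDM/m_a)/m_a$ to $\cA_h$.
We show in Appendix~\ref{app:loop} that $\varphi$ has a single peak near $z=2$, and that
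\begin{align}
0<\varphi(z)<\varphi_*\equiv0.2283 .
\end{align}

To treat the mixing, we use the Euclidean momentum squared $s=\mDM^2x^2/(1-x)$, a substitution familiar from the muon $g-2$~\cite{LPdR}.
Let $K(s)=\mDM x^2/2>0$ and $d_{a,A}=1/(s+m_{a,A}^2)$.
Integration by parts, together with $d_ad_A=\Delta^{-1}\int_{m_a^2}^{m_A^2}dm^2\,(s+m^2)^{-2}$, gives
\begin{align}
\int_0^\infty\!ds\,\frac{K}{(s+m^2)^2}=\frac{\varphi(\mDM/m)}{m}<\frac{\varphi_*}{m},\qquad
\int_0^\infty\!ds\,Kd_ad_A<\frac{2\varphi_*}{m_a+m_A}.
\label{eq:Kint}
\end{align}
Let $A_0$ be the CP-odd component of $\Phi_2$.
The $a_0a_0$ and $A_0a_0$ propagators are
\begin{align}
D=c_\theta^2d_a+s_\theta^2d_A,\qquad D'=-s_\theta c_\theta(d_a-d_A).
\end{align}
They satisfy $0<D\leq d_a$ and
\begin{align}
D^2+D'^2=c_\theta^2d_a^2+s_\theta^2d_A^2 .
\label{eq:sum}
\end{align}
From Eq.~\eqref{eq:V}, the couplings of $h$ to $a_0a_0$, $A_0a_0$, and $A_0A_0$ are $2(Q+\delta)/v$, $\Delta s_\theta c_\theta/v$, and $2P/v$.
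The sum of the $h$-exchange diagrams, Eq.~(3.36) of Ref.~\cite{AFH}, is therefore
\begin{align}
\cA_h=\int_0^\infty ds\,KW,\qquad
W&=(Q+\delta)D^2+\Delta s_\theta c_\theta DD'+PD'^2\nonumber\\
&=QD^2+PD'^2+\delta\,d_AD .
\label{eq:W}
\end{align}

The $Ha_0a_0$ coupling is $2vs_\beta c_\beta(c_2-c_1)$ in the sign convention where $H$ couples to quarks with strength $1/t_\beta$ relative to $h$.
The $HA_0a_0$ and $HA_0A_0$ couplings vanish.
Hence
\begin{align}
\cA_H=\frac{m_h^2}{m_A^2}\,c_\beta^2(c_2-c_1)v^2\int_0^\infty ds\,KD^2 .
\label{eq:AH}
\end{align}
The box term is proportional to $s_\theta^2c_\theta^2/t_\beta^2$ and is treated in Appendix~\ref{app:loop}.

\subsection{Upper bound}

We begin with $\theta\to0$ and $c_1=c_2$, the regime selected in Ref.~\cite{AFHS}.
There $\cA=Q\varphi/m_a$, and Sec.~\ref{sec:constraints} gives $|Q|<m_a^2+M_*^2$.
For any cutoff scale, we thus have
\begin{align}
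\SI<\sigma_0\left[\frac{u_*\,(m_a^2+M_*^2)}{m_a~\GeV}\,\varphi\!\left(\frac{\mDM}{m_a}\right)\right]^2 .
\label{eq:small}
\end{align}
The benchmark masses of Ref.~\cite{AFHS} are $\mDM=800$~GeV and $m_a=100$~GeV.
With $\varphi(8)=0.1661$, the right-hand side is $5.05\times10^{-47}$~cm$^2$, in agreement with the maximum quoted there.
These masses are, however, far from the peak of $\varphi$.

The function $m_a+M_*^2/m_a$ is convex and has equal values at $m_h/2$ and $2M_*^2/m_h$. Therefore
\begin{align}
m_a+\frac{M_*^2}{m_a}\leq B\equiv\frac{m_h}{2}+\frac{2M_*^2}{m_h}
\qquad\text{for}\quad\frac{m_h}{2}\leq m_a\leq\frac{2M_*^2}{m_h}.
\label{eq:B}
\end{align}
Table~\ref{tab:cutoff} lists the resulting bound.
For $\Lambda=10^{16}$~GeV it lies below the lowest point of the LZ limit.

\begin{table}[tb]
\caption{The bound $\sigma_0(u_*\varphi_*B/\GeV)^2$ for $\theta\to0$ and $c_1=c_2$. It holds for all $\mDM$ and for $m_h/2\leq m_a\leq2M_*^2/m_h$.}
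\label{tab:cutoff}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\Lambda$ [GeV]&$u_*$&$\lambda_*$&$2M_*^2/m_h$ [GeV]&bound on $\SI$ [cm$^2$]\\\hline
$10^4$&4.50&2.71&573&$6.0\times10^{-46}$\\
$10^5$&2.95&1.77&462&$1.74\times10^{-46}$\\
$10^{16}$&0.617&0.367&210&$2.1\times10^{-48}$
\end{tabular}
\end{ruledtabular}
\end{table}

We now allow arbitrary $\theta$, $c_1$, and $c_2$ in the whole region \eqref{eq:domain}.
We take $\Lambda=100$~TeV, so that $B=524.8$~GeV.

First we bound $\cA_h$ from above.
For $m_a\leq462$~GeV, Eqs.~\eqref{eq:Qup} and \eqref{eq:B} give $Q\leq Bm_a$.
For larger $m_a$, Eq.~\eqref{eq:cmax} gives $Q<3.5v^2<Bm_a$.
We also have $P\leq m_h^2/2<Bm_a$.
Equations~\eqref{eq:sum} and \eqref{eq:W} then imply
\begin{align}
W\leq Bm_a\left(c_\theta^2d_a^2+s_\theta^2d_A^2\right)+\delta\,d_ad_A .
\end{align}
Using Eq.~\eqref{eq:Kint} and $s_\theta^2=\delta/\Delta$, we find
\begin{align}
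\frac{\cA_h}{\varphi_*}\leq B+\delta\,\frac{2m_A-B}{m_A(m_A+m_a)}\leq B+\frac{m_h^2}{B}.
\label{eq:plus}
\end{align}
The last step uses $\delta<m_h^2$ and $B(2m_A-B)\leq m_A^2$.
Mixing thus raises the upper bound on $\cA_h$ by less than 6\%.

Next we bound $\cA_h$ from below.
By Eq.~\eqref{eq:BFB}, both $Q$ and $P$ exceed $-(M_*^2+m_h^2)$, so $W\geq-(M_*^2+m_h^2)d_a^2$.
For $m_a\geq80$~GeV this gives $-\cA_h/\varphi_*<557$~GeV.
For $m_a<80$~GeV we expand $W$ as
\begin{align}
W=c_\theta^2G\,d_a^2
+s_\theta^2c_\theta^2\left(\Delta+2c_hv^2-m_h^2\right)d_ad_A
+s_\theta^2\left(s_\theta^2c_hv^2+\frac{c_\theta^2m_h^2}{2}\right)d_A^2 .
\end{align}
In this range $\Delta>3.5\times10^5~\GeV^2$ and $s_\theta^2<0.045$.
Since $c_hv^2>-M_*^2$, the last two terms are non-negative.
For the first term, Eqs.~\eqref{eq:glam} and \eqref{eq:cmax} give
\begin{align}
\lambda_\theta\leq\lambda_*\left(1+2s_\theta^2c_\theta^2\right)\leq\frac{\lambda_*}{c_\theta^4},
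\end{align}
so that $c_\theta^2\cM^2(\lambda_\theta)\leq M_*^2$.
The vacuum condition \eqref{eq:Glow} now yields
\begin{align}
-\frac{\cA_h}{\varphi_*}\leq m_a+\frac{M_*^2}{m_a}+\frac{4m_h^2-7m_a^2}{16m_a}\leq B+\frac{9m_h}{32}=560.0~\GeV .
\end{align}
This value exceeds both 557~GeV and the right-hand side of Eq.~\eqref{eq:plus}, which is 554.6~GeV.
It therefore bounds $|\cA_h|/\varphi_*$ everywhere.

Finally, Eqs.~\eqref{eq:BFB} and \eqref{eq:cmax} give $|c_2-c_1|<4$, and Eq.~\eqref{eq:AH} gives $|\cA_H|/\varphi_*<169c_\beta^2$~GeV.
Appendix~\ref{app:loop} gives $|\cA_\text{box}|/\varphi_*<5~\GeV/t_\beta^2$.
Adding the three terms, we obtain
\begin{align}
\SI<\sigma_0\,u_*^2\varphi_*^2\left(560+169c_\beta^2+\frac{5}{t_\beta^2}\right)^2<
\begin{cases}
2.0\times10^{-46}~\text{cm}^2&(t_\beta\geq10),\\
2.7\times10^{-46}~\text{cm}^2&(t_\beta\geq1).
\end{cases}
\label{eq:upper}
\end{align}
No assumption about the production of DM enters this bound.

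\subsection{Points close to the bound}

We take
\begin{align}
m_A=600~\GeV,\quad t_\beta=10,\quad\theta=10^{-3},\quad c_1=c_2=c,\quad g_\chi^2=2.95 .
\label{eq:common}
\end{align}
The first four choices are those of the final scan in Ref.~\cite{AFHS}.
We consider two families,
\begin{align}
\text{(I)}&\qquad\lambda_a=1.65,\quad0\leq c\leq0.526,\quad 62.5~\GeV\leq m_a\leq70~\GeV,\label{eq:famI}\\
\text{(II)}&\qquad\lambda_a=1.60,\quad0\leq c\leq0.61,\quad m_a=100~\GeV.\label{eq:famII}
\end{align}
Appendix~\ref{app:points} shows that both satisfy all the theoretical constraints, for any $\mDM$.
In particular, $V\geq0$ in every field direction.

At these points $\cA=cv^2\varphi(\mDM/m_a)/m_a$, up to ${\cal O}(\theta^2)$ terms smaller than 0.01~GeV.
For $c=0.526$, $m_a=62.5$~GeV, and $\mDM=125$~GeV, we have $\varphi(2)=0.22789$ and
\begin{align}
\SI=1.603\times10^{-46}~\text{cm}^2 .
\end{align}
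Together with Eq.~\eqref{eq:upper}, this proves Eq.~\eqref{eq:main1}.

\subsection{Maximum value for the thermal relic}

At $\mDM\simeq2m_a$, the process $\chi\chi\to aa$ leaves too little DM.
Its rate falls steeply as $\mDM$ approaches and crosses $m_a$, as in the forbidden-channel mechanism~\cite{GS,DR}.
In contrast, $\varphi$ decreases by only 11\% between $z=2$ and $z=0.9$.
The abundance can therefore be adjusted with little loss in $\SI$.

We compute $\Omega h^2$ from the standard Boltzmann equation with tree-level two-body annihilation.
For both families, Appendix~\ref{app:relic} shows that
\begin{align}
\Omega h^2>0.2\quad\text{at }\mDM=0.9\,m_a,\qquad
\Omega h^2<0.04\quad\text{at }\mDM=1.5\,m_a .
\label{eq:bracket}
\end{align}
By continuity, $\Omega h^2=0.12$ for some mass in between.
On this interval $\varphi\geq\varphi(0.9)=0.2031$.
For the largest $c$ in each family, Eq.~\eqref{eq:sigma} gives at that mass
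\begin{align}
\SI>\begin{cases}
1.24\times10^{-46}~\text{cm}^2&(m_a=62.5~\GeV),\\
9.9\times10^{-47}~\text{cm}^2&(m_a=70~\GeV),\\
6.6\times10^{-47}~\text{cm}^2&(m_a=100~\GeV).
\end{cases}
\end{align}
The first line proves Eq.~\eqref{eq:main2}.
The third line shows that $5\times10^{-47}$~cm$^2$ is exceeded even at a mediator mass studied in Ref.~\cite{AFHS}.

Beyond the tree level, the loop-induced $h\chi\chi$ vertex allows resonant annihilation for $\mDM\leq m_h/2$~\cite{Arcadi26}, which can shift the thermal mass for the first line.
For the second and third lines, the whole interval lies above $m_h/2$ and the pole is not reached.

The largest of these cross sections are excluded by LZ.
However, the constraints and Eq.~\eqref{eq:bracket} hold for all smaller $c\geq0$, and $c\simeq0.1$ gives $\SI$ of a few times $10^{-48}$~cm$^2$.
A signal near the present sensitivity can thus come from a thermal relic with $\mDM\leq150$~GeV.

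\section{Conclusion}\label{sec:summary}

We have bounded $\SI$ in the 2HDM+a analytically.
A single solvable renormalization group trajectory bounds $g_\chi$ and $\lambda_a$.
Vacuum stability then limits the Higgs coupling of the mediator from both sides.
The positivity of the loop kernel turns these limits into a bound for every DM mass and mixing angle.

For a cutoff scale of 100~TeV and $t_\beta\geq10$, the maximum lies between $1.6$ and $2.0\times10^{-46}$~cm$^2$.
For the thermal relic, it lies between $1.2$ and $2.0\times10^{-46}$~cm$^2$, at least 2.4 times the value of Ref.~\cite{AFHS}.
The thermal points we constructed have $\mDM$ close to $m_a$, so the window $600~\GeV\lesssim\mDM\lesssim1$~TeV is not a prediction of the model.

Our results concern the aligned type-I model with degenerate heavy scalars, and they bracket the maximum rather than fix it exactly.
Like the result of Ref.~\cite{AFHS}, they are of leading order and depend on the input scale.
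For example, choosing $\mu_0=m_h$ at $\Lambda=100$~TeV changes the entry in Table~\ref{tab:cutoff} to $9.5\times10^{-47}$~cm$^2$.
Reducing this dependence requires a next-to-leading-order calculation.

\appendix

\section{Bounds on the loop functions}\label{app:loop}

\subsection{Triangle diagrams}

With $\eta=\ln(x/\sqrt{1-x})$, we can write
\begin{align}
\varphi(z)=\int_{-\infty}^\infty d\eta\;\frac{x(1-x)^{3/2}}{2-x}\,\text{sech}(\eta+\ln z).
\end{align}
The logarithm of the first factor is concave in $x$, so this factor is unimodal in $\eta$.
The second factor is log-concave.
The convolution of a log-concave density with a unimodal density is unimodal~\cite{Ibragimov}, so $\varphi$ is unimodal.
The inequality $\text{sech}''\geq-\text{sech}$ also gives $d^2\varphi/d(\ln z)^2\geq-\varphi$.

For $r=1/z^2<4$, direct integration gives
\begin{align}
\varphi=\sqrt r\left[-1-\frac{1-r}{2}\ln r+(3-r)\sqrt{\frac{r}{4-r}}\,\arccos\frac{\sqrt r}{2}\right].
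\end{align}
At $\sqrt r=0.45$, $0.50$, and $0.55$, its values are $0.22722$, $0.22789$, and $0.22770$.
The maximum therefore lies between the outer two points, and within $0.053$ in $\ln z$ of one of the three.
Taylor's theorem at the maximum gives
\begin{align}
\max\varphi\leq\frac{0.2279}{1-0.053^2/2}<0.2283 .
\end{align}

\subsection{Box diagrams}

The box diagrams insert the forward $A_0$-nucleon amplitude between two propagators $D'$.
For Euclidean loop momentum $k$, the DM line supplies a factor proportional to $k_4^2/(s^2+4\mDM^2k_4^2)$.
This factor is non-negative, and its angular integral produces $K(s)$.
We may therefore replace the inserted amplitude by its largest absolute value at fixed $s$.

A heavy quark loop contributes to the gluon operator with the form factor~\cite{AFH,EK}
\begin{align}
F_G(\zeta)=\int_0^1dx\left[\frac{x(1-x)}{2}\left(3y+5y^2+4y^3\right)+y^2(1-y)\right],\qquad
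y=\frac1{1+x(1-x)\zeta},
\end{align}
where $\zeta=s/m_q^2$ and $F_G(0)=1$.
Since $0<y\leq1$, we have $0<F_G\leq1+4/27$.

A quark line contributes $4(m_q/vt_\beta)^2k^\mu k^\nu\,\bar q\gamma_\mu iD_\nu q/k^4$.
We decompose the operator into its trace and twist-2 parts, whose matrix elements are $f_{T_q}$ and the second moments $q(2)+\bar q(2)$.
In the normalization of Eq.~\eqref{eq:sigma}, this gives
\begin{align}
|\cA_\text{box}|\leq\frac{m_h^2}{2f_Nt_\beta^2}\int_0^\infty ds\,KD'^2
\left[\frac{2f_{T_G}}{27}\sum_{q=c,b,t}F_G\!\left(\frac{s}{m_q^2}\right)+\frac{\Sigma}{s}\right].
\end{align}
With the matrix elements of Ref.~\cite{AFH},
\begin{align}
\Sigma=\sum_{q=u,d,s}m_q^2f_{T_q}+3\sum_{q\neq t}m_q^2\left[q(2)+\bar q(2)\right]<2.5~\GeV^2 .
\end{align}
We now use
\begin{align}
D'^2=\delta(\Delta-\delta)d_a^2d_A^2\leq\frac{m_h^2}{m_A^2}d_a^2,\qquad
K=\frac{\sqrt s}{2}\,x\sqrt{1-x}\leq\frac{\sqrt s}{3\sqrt3}.
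\end{align}
In the region \eqref{eq:domain}, these inequalities give
\begin{align}
|\cA_\text{box}|\leq\frac{m_h^4}{2f_Nm_A^2t_\beta^2}
\left[\frac{0.236\,\varphi_*}{m_a}+\frac{\pi\Sigma}{6\sqrt3\,m_a^3}\right]<\varphi_*\frac{5~\GeV}{t_\beta^2}.
\end{align}

\section{Theoretical constraints at the explicit points}\label{app:points}

\subsection{Global minimum}

For Eq.~\eqref{eq:common}, we have $\delta<0.36~\GeV^2$ and $\kappa^2v^2\leq\delta m_A^2$.
The second line of Eq.~\eqref{eq:V} equals $cv^2na_0^2/2$.
For arbitrary doublets, including charge-breaking configurations, $I^2\leq nv^2|\Phi_2|^2/2$ and $|I|\leq nv^2/4$.

For $0<n\leq m_A^2/(2\delta)$, it follows that
\begin{align}
m_A^2|\Phi_2|^2-\frac{2\delta}{v^2}I^2-2\kappa a_0I\geq\frac{m_A^2I^2}{nv^2}-2\kappa a_0I\geq-\delta\,na_0^2 .
\end{align}
Hence, including $n=0$,
\begin{align}
V\geq V_0(n-1)^2+\frac12\left[m_{a_0}^2(1-n)+(m_a^2-\delta)n\right]a_0^2+\frac{\lambda_a}{4}a_0^4 .
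\end{align}
By Eq.~\eqref{eq:elem}, this is non-negative if $|m_{a_0}^2|\leq\cM^2(\lambda_a)$.
In family I, $|m_{a_0}^2|<27926~\GeV^2$ and $\cM^2>27930~\GeV^2$.
In family II, $|m_{a_0}^2|<26915~\GeV^2$ and $\cM^2>27503~\GeV^2$.

For $n>m_A^2/(2\delta)>5\times10^5$, we use $2|\kappa a_0I|\leq V_0n^2/2+\kappa^2v^2a_0^2/m_h^2$, where $\kappa^2v^2/m_h^2<9~\GeV^2$.
The terms that depend only on $a_0$ then sum to more than $-2V_0$, and
\begin{align}
\frac{V}{V_0}>(n-1)^2-\left(\frac12+\frac{\delta}{m_h^2}\right)n^2-2>0 .
\end{align}
The potential is thus bounded from below, and the electroweak vacuum is its global minimum.

\subsection{Running couplings}

The coupling $u$ grows from $u_0=2.95$ to $12.53<4\pi$ at $t_\Lambda$.
For $R=\lambda_a/u$ and $\rho_i=c_i/u$, Eqs.~\eqref{eq:RG1} and \eqref{eq:RG2} read
\begin{align}
8\frac{dR}{d\ln u}&=18R^2-4R-4+8(\rho_1^2+\rho_2^2),\\
8\frac{d\rho_i}{d\ln u}&=\rho_i(8\rho_i+6R-6)+\frac{b_i\rho_i+b'\rho_j}{u}.
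\end{align}
Since $b'\geq0$, both $\rho_i$ remain non-negative.

Dropping the $\rho_i$ gives a lower bound on $R$, which evolves as in Eq.~\eqref{eq:Riccati}.
The ratio $(R-R_+)/(R-R_-)$ starts between $-0.058$ and $0$ and is multiplied by at most $23.4$.
It stays above $R_+/R_-=-1.595$, which corresponds to $R=0$.
Thus $\lambda_a>0$ up to $\Lambda$.

For the upper bounds, let $\rho=\max(\rho_1,\rho_2)$.
We set $(\bar R,\bar\rho)=(0.56,\,0.19)$ for family I and $(0.545,\,0.225)$ for family II.
The trajectory starts inside the region $R\leq\bar R$, $\rho\leq\bar\rho$.
It cannot leave through $R=\bar R$, because $18\bar R^2-4\bar R-4+16\bar\rho^2$ equals $-0.018$ and $-0.024$, respectively.

Inside the region, $8\,d\ln\rho/d\ln u\leq7/u-\gamma$, where $\gamma=6-6\bar R-8\bar\rho$ equals $1.12$ and $0.93$.
Integrating over the range where the right-hand side is positive, we find
\begin{align}
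\rho\leq\frac{c}{u_0}\exp\left[\frac18\left(\frac7{u_0}-\gamma-\gamma\ln\frac{7}{\gamma u_0}\right)\right].
\end{align}
This is below $0.188$ and $0.223$, respectively, so the trajectory cannot leave through $\rho=\bar\rho$ either.

Consequently $\lambda_a<7.03$ and $c_i<2.83$ up to $\Lambda$.
The upper limit on $\lambda_a$ in Eq.~\eqref{eq:PU} then exceeds $7.5$, and Eq.~\eqref{eq:PU} holds throughout.
The remaining unitarity conditions of Ref.~\cite{AFHS} hold at $\mu_0$ with a wide margin, since $|\lambda_{1,\dots,5}|<0.26$.

\section{Bounds on the relic abundance}\label{app:relic}

In this appendix, $m=\mDM$, $T$ is the temperature, and $x=m/T$.
At the points \eqref{eq:common}, the width of $a$ is of order $10^{-11}$~GeV.
This is far above the Hubble rate at freeze-out, so $a$ stays in equilibrium.
The DM yield obeys~\cite{GG}
\begin{align}
\frac{dY}{dx}=-C\,\frac{m\langle\sigma v\rangle}{x^2}\left(Y^2-Y_\text{eq}^2\right),\qquad
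C=\sqrt{\frac{\pi g_*}{45}}\,M_\text{Pl},
\end{align}
and $\Omega h^2=2.74\times10^8\,mY_\infty/\GeV$.
We use $\sqrt{g_*}\leq10$ for $T\leq5$~GeV, and $\sqrt{g_*}\geq8$ for $1.5~\GeV\leq T\leq5$~GeV.
These give $C\leq3.23\times10^{19}$~GeV and $C\geq2.58\times10^{19}$~GeV, respectively.
We also use $Y_\text{eq}(20)>5\times10^{-10}$ and $Y_\text{eq}(30)<10^{-13}$.

Define $J(x_1,x_2)=\int_{x_1}^{x_2}dx\,\langle\sigma v\rangle/x^2$.
Since $Y_\text{eq}$ decreases, $Y\geq Y_\text{eq}$.
Dropping $Y_\text{eq}^2$ for $x\geq20$ then gives
\begin{align}
\frac1{mY_\infty}\leq\frac1{mY_\text{eq}(20)}+C_\text{max}\,J(20,\infty).
\label{eq:Ylow}
\end{align}
For $x\geq30$ and $Y\geq Y_\text{eq}(30)$, we have $Y^2-Y_\text{eq}^2\geq[Y-Y_\text{eq}(30)]^2$. Therefore
\begin{align}
mY_\infty\leq mY_\text{eq}(30)+\frac1{C_\text{min}\,J(30,60)} .
\label{eq:Yup}
\end{align}

Let $E$ and $p$ be the DM energy and momentum in the center-of-mass frame.
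The thermal average of Ref.~\cite{GG} can be written as
\begin{align}
\langle\sigma v\rangle=\frac{8\,\xi}{\sqrt\pi\,m^3T^{3/2}}\int dE\,\sigma p^2E^{3/2}e^{-2(E-m)/T}.
\label{eq:avg}
\end{align}
The factor $\xi$ accounts for the corrections to the asymptotic Bessel functions, and $0.8<\xi<1$ for $x\geq20$.

For $\chi\chi\to aa$, the $t$- and $u$-channel diagrams give
\begin{align}
\sigma=\frac{g_\chi^4k^5p}{8\pi E^2}\int_{-1}^1dw\,
\frac{w^2(E^2-p^2w^2)}{\left[m_a^4+4k^2(E^2-p^2w^2)\right]^2},
\end{align}
where $k^2=E^2-m_a^2$, $w$ is the cosine of the scattering angle, and we neglect ${\cal O}(\theta^2)$ terms.
Since $m^2\leq E^2-p^2w^2\leq E^2$,
\begin{align}
\frac{g_\chi^4m^2k^5p}{12\pi E^2(2E^2-m_a^2)^4}\leq\sigma\leq\frac{g_\chi^4k^5p}{12\pi(m_a^4+4m^2k^2)^2}.
\label{eq:sigaa}
\end{align}
In the intermediate steps below, we use units with $m_a=1$.

\subsection{$\mDM=0.9\,m_a$}

Let $\epsilon=E-1$.
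We have $p^2=0.19+k^2\leq0.31(1+3.24k^2)$ and $E^2\leq1+3.24k^2$.
The upper bound in Eq.~\eqref{eq:sigaa} gives
\begin{align}
\sigma p^2E^{3/2}\leq\frac{g_\chi^4}{12\pi}\,0.31^{3/2}k^5E^{1/2}\leq0.226\,\epsilon^{5/2}e^{7\epsilon/4}.
\end{align}
For $x\geq20$, Eq.~\eqref{eq:avg} then gives
\begin{align}
\langle\sigma v\rangle_{aa}\leq\frac{0.39\,e^{-2x/9}}{m_a^2x^2},\qquad
J_{aa}(20,\infty)<\frac{1.3\times10^{-7}}{m_a^2}.
\end{align}

The channel $\chi\chi\to ah$ has $\sigma=g_\chi^2g_{aah}^2k'/[32\pi p(4E^2-m_a^2)^2]$, where $k'$ is the final momentum.
After replacing $k'p$ by $E^2$, the factor $\sigma p^2E^{3/2}$ is largest at threshold.
For family II, this gives $\langle\sigma v\rangle_{ah}<8\times10^{-6}\sqrt x\,e^{-x/2}~\GeV^{-2}$ and $J_{ah}<9\times10^{-12}~\GeV^{-2}$.
For family I, the Boltzmann factor is below $e^{-x}$ and $J_{ah}<10^{-14}~\GeV^{-2}$.
The fermion channels are suppressed by $\theta^2/t_\beta^2=10^{-8}$, and the remaining channels have much higher thresholds. Both are negligible.

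In total, $J(20,\infty)<3.4\times10^{-11}~\GeV^{-2}$ for both families.
Equation~\eqref{eq:Ylow} gives $1/(mY_\infty)<1.2\times10^9~\GeV^{-1}$, and so $\Omega h^2>0.2$.

\subsection{$\mDM=1.5\,m_a$}

Let $\epsilon=E-1.5$, so that $p^2\geq3\epsilon$.
The ratio $k^2/(2E^2-1)$ increases with $E$.
The logarithmic derivative of $E^{1/2}(2E^2-1)^{3/2}$ is less than 3.
The lower bound in Eq.~\eqref{eq:sigaa} therefore gives
\begin{align}
\sigma p^2E^{3/2}\geq0.0256\,\epsilon^{3/2}e^{-3\epsilon}.
\end{align}
Other channels only increase the rate. For $x\geq30$, we obtain
\begin{align}
\langle\sigma v\rangle\geq\frac{0.008}{m_a^2x},\qquad
J(30,60)\geq\frac{3.3\times10^{-6}}{m_a^2}\geq3.3\times10^{-10}~\GeV^{-2}.
\end{align}
Equation~\eqref{eq:Yup} gives $mY_\infty<1.4\times10^{-10}$~GeV, and so $\Omega h^2<0.04$.
This completes the derivation of Eq.~\eqref{eq:bracket}.

\begin{thebibliography}{99}
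\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{LeeWeinberg} B.~W.~Lee and S.~Weinberg, Phys.\ Rev.\ Lett.\ \textbf{39}, 165 (1977).
\bibitem{LZ} LZ Collaboration, Phys.\ Rev.\ Lett.\ \textbf{135}, 011802 (2025), arXiv:2410.17036.
\bibitem{Escudero} M.~Escudero, A.~Berlin, D.~Hooper, and M.-X.~Lin, arXiv:1609.09079.
\bibitem{Ipek} S.~Ipek, D.~McKeen, and A.~E.~Nelson, arXiv:1404.3716.
\bibitem{LHCDM} LHC Dark Matter Working Group, arXiv:1810.09420.
\bibitem{Arcadi17} G.~Arcadi, M.~Lindner, F.~S.~Queiroz, W.~Rodejohann, and S.~Vogl, arXiv:1711.02110.
\bibitem{Bell18} N.~F.~Bell, G.~Busoni, and I.~W.~Sanderson, arXiv:1803.01574.
\bibitem{AFH} T.~Abe, M.~Fujiwara, and J.~Hisano, arXiv:1810.01039.
\bibitem{AFHS} T.~Abe, M.~Fujiwara, J.~Hisano, and Y.~Shoji, arXiv:1910.09771.
\bibitem{Arcadi26} G.~Arcadi, A.~Djouadi, and S.~Profumo, arXiv:2606.23457.
\bibitem{Bell26} N.~F.~Bell \textit{et al.}, arXiv:2609.12336.
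\bibitem{Busoni26} G.~Busoni, F.~Goertz, N.~Krishnan, and R.~Wielian, arXiv:2608.00216.
\bibitem{PR} B.~Pendleton and G.~G.~Ross, Phys.\ Lett.\ B \textbf{98}, 291 (1981).
\bibitem{LPdR} B.~E.~Lautrup, A.~Peterman, and E.~de~Rafael, Phys.\ Rept.\ \textbf{3}, 193 (1972).
\bibitem{GS} K.~Griest and D.~Seckel, Phys.\ Rev.\ D \textbf{43}, 3191 (1991).
\bibitem{DR} R.~T.~D'Agnolo and J.~T.~Ruderman, arXiv:1505.07107.
\bibitem{Ibragimov} I.~A.~Ibragimov, Theory Probab.\ Appl.\ \textbf{1}, 255 (1956).
\bibitem{EK} F.~Ertas and F.~Kahlhoefer, arXiv:1902.11070.
\bibitem{GG} P.~Gondolo and G.~Gelmini, Nucl.\ Phys.\ B \textbf{360}, 145 (1991).
\end{thebibliography}

\end{document}
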